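# The exact remainder in the Selberg–Delange method under short interval hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a multiplicative function whose prime values have average $\varrho$, with error $O(1/(\log x)^A)$. Assuming the same precision in intervals of length $x^{1-\alpha}$, La Bretèche and Tenenbaum expanded the summatory function of $f$, with a remainder involving a power of $\log\log x$. We determine the exact order of this remainder for all $A$ and $\varrho$, and we replace the boundedness of $f(p)$ by a sharp growth condition. We also obtain the exact order for intervals of length $x/(\log x)^D$, and when the precision in short intervals is any smaller power of $\log x$.

**Keywords:** averages of multiplicative functions, Selberg–Delange method, short intervals.

**2020 Mathematics Subject Classification:** 11N37.

## 1. Introduction and statement of results

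The method initiated by Selberg [10] and developed by Delange [3] evaluates $M(x;f):=\sum_{n\le x}f(n)$ when the Dirichlet series $F(s)$ of $f$ is close to a power $\zeta(s)^\varrho$; see [11; ch. II.5]. For multiplicative $f$, Granville and Koukoulopoulos [6] measured this closeness on the primes, by assuming, for some $A>0$, that
$$\sum_{p\le x}f(p)\log p=\varrho x+O\Big(\frac{x}{(\log x)^A}\Big)\qquad(x\ge2).\tag{1.1}$$
Put $J:=\lceil A-1\rceil$. In all cases considered below, the Euler product $F$ satisfies
$$\frac{s^\varrho F(1+s)}{1+s}=\sum_{0\le j\le J}c_js^j+o(s^J)\qquad(s\to0+),\tag{1.2}$$
and the problem is to estimate
$$R(x;f):=M(x;f)-x\sum_{0\le j\le J}\frac{c_j}{\Gamma(\varrho-j)}(\log x)^{\varrho-1-j}\qquad(x\ge3).$$
Let $\log_k$ denote the $k$th iterate of the logarithm, and $\tau_r(n)$ the $n$th coefficient of $\zeta(s)^r$. For $|f|\le\tau_r$, it is proved in [6] that
$$R(x;f)\ll x(\log x)^{r-A-1}(\log_2x)^{\mathbf 1_{A\in\mathbb Z}}.\tag{1.3}$$

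La Bretèche and Tenenbaum [1] lowered the exponent $r$ by means of the short interval condition
$$\sum_{x<p\le x+z}f(p)\log p=\varrho z+O\Big(\frac z{(\log x)^a}\Big)\qquad(x/H\le z\le x),\tag{1.4}$$
taken with $a=A$, $H=x^\alpha$ and $0<\alpha<1$. They assume that $|f(p^\nu)|\le B^\nu$, that $f(n)\ll_\varepsilon n^\varepsilon$, and that, for some $r>0$,
$$\sum_{p\le x}\frac{|f(p)|}p\le r\log_2x+O(1).\tag{1.5}$$
Their main result [1; th. 1.1] is then
$$R(x;f)\ll\frac{x(\log_2x)^{B+|\varrho|+1}}{(\log x)^{A+1-\max(0,\Re\varrho)}}.\tag{1.6}$$
They also consider the class $\mathcal F(r,\sigma)$, where $0<\sigma<1$, defined by
$$\sum_p\Big\{\frac{|f(p)|^2}{p^{2\sigma}}+\sum_{\nu\ge2}\frac{|f(p^\nu)|}{p^{\nu\sigma}}\Big\}<\infty\tag{1.7}$$
and $\sum_{y<p\le x}|f(p)|/p\le r\log(\log x/\log y)+O(1)$ for $x\ge y\ge2$. In this class, and under (1.1) alone, [1; th. 1.2] states (1.3) with a power of $\log_3x$ as last factor.

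We address three questions: (a) the true order of the remainder in (1.6); (b) the length of the intervals and the precision really needed in (1.4); (c) the admissible size of $f(p)$.

We shall need (1.4) only on average. Put $\Delta(I):=\sum_{p\in I}f(p)\log p-\varrho|I|$, and let $V(x,H)$ be the supremum of $\sum_i|\Delta(I_i)|$ over all families of at most $H$ disjoint subintervals of $]x,2x]$. Our hypothesis is
$$V(x,H)\ll x/(\log x)^a\qquad(x\ge \mathrm e).\tag{1.8}$$
For $H=x^\alpha$, or $H=(\log x)^D$ with $D>0$, this follows from (1.4). Indeed, an interval too short for (1.4) is the difference of two admissible ones of length $\ll x/H$, so that $\Delta(I)\ll(|I|+x/H)/(\log x)^a$ in all cases. For $H=1$ and $a=A$, condition (1.8) is just (1.1).

Set
$$E(u):=1+u^{\Re\varrho}(\log 2u)^\vartheta,\tag{1.9}$$
where $\vartheta:=1$ in the following two cases, and $\vartheta:=0$ otherwise:

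- $\Re\varrho=0$ and $\varrho\ne0$;
- $A$ is an integer and $A-\varrho\notin\{0,1,2,\dots\}$.

Implied constants depend only on the parameters and on the constants in the hypotheses.

**Theorem 1.1.** *Let $0<a\le A$, $0<\alpha<1$, $\varrho\in\mathbb C$. Let $f$ be multiplicative and satisfy (1.1), (1.7), and (1.8) with $H=x^\alpha$.*

(i) *If $a=A$ and $\sum_{p\le x}|f(p)|/p\le c\log x+O(1)$ for some $c<\alpha$, then*
$$R(x;f)\ll\frac{xE(\log x)}{(\log x)^{A+1}}.\tag{1.10}$$

(ii) *If $a<A$ and (1.5) holds, then*
$$R(x;f)\ll\frac{x\{E(\log x)+(\log_2x)^r\}}{(\log x)^{A+1}}.\tag{1.11}$$

Thus the exponent $B+|\varrho|+1$ in (1.6) is reduced to $0$ or $1$, while $|f(p)|$ may have average size $c\log p$. When $\Re\varrho>0$, part (ii) yields the same remainder from an arbitrarily small $a>0$.

For longer intervals we add the condition
$$\sum_{p\le x}\frac{|f(p)|\log p}p\ll\log x,\tag{1.12}$$
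which also occurs in [6; § 7]. Both classes of [1] satisfy (1.5), (1.7) and (1.12).

**Theorem 1.2.** *Let $0<a\le A\le d$, $r>0$, $\varrho\in\mathbb C$. Let $f$ be multiplicative and satisfy (1.1), (1.5), (1.7), (1.12), and (1.8) with $H=(\log x)^{d-a}$. Then*
$$R(x;f)\ll\frac x{(\log x)^{A+1}}\Big\{E(\log x)+(\log x)^{r(A-a)/d}+(\log x)^{r+A-d}\Big\}.\tag{1.13}$$
*If (1.8) is replaced by $V(x,(\log x)^d)=o(x)$, then (1.13) holds with $a=0$ and an extra factor $(\log x)^{o(1)}$.*

These hypotheses force $|\varrho|\le r$. The bounds (1.10), (1.11) and (1.13) are all attained.

**Theorem 1.3.** *Let $A>0$, $r>0$, $|\varrho|\le r$, $\frac12<\sigma<1$.*

(i) *For each $B>|\varrho|$, there is a multiplicative $f$ with $|f|\le\tau_B$ and $|f(p)-\varrho|\le(\log p)^{-A}$ such that $R(x;f)=\Omega\big(xE(\log x)/(\log x)^{A+1}\big)$.*

(ii) *Let $0<a<A$, $0<\alpha<1$, and assume $\alpha<5/12$ or $\varrho=0$. There is an $f\in\mathcal F(r,\sigma)$, bounded on the primes and satisfying (1.1) and (1.4) with $H=x^\alpha$, for which $R(x;f)$ is $\Omega$ of the right-hand side of (1.11).*

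(iii) *Let $0<a\le A\le d$. There is an $f\in\mathcal F(r,\sigma)$, satisfying (1.1) and (1.4) with $H=(\log x)^{d-a}$, for which $R(x;f)$ is $\Omega$ of the right-hand side of (1.13). If $\varrho$ is real, $f$ may be taken real. Alternatively, if $|\varrho|<r$, it may be taken bounded on the primes.*

The restriction on $\alpha$ only ensures that $\tau_\varrho$ itself satisfies (1.4). It comes from Huxley's theorem [7], in the form $\sum_{x<p\le x+z}\log p=z+O_C(z/(\log x)^C)$ for $x^{7/12+\varepsilon}\le z\le x$. Under the same restriction, the function in (i) satisfies (1.4) with $a=A$, $H=x^\alpha$, by the Brun–Titchmarsh inequality.

We note three consequences.

1. For $a=A$ and $H=(\log x)^D$, the estimate (1.10) holds for all $f$ in Theorem 1.2 if, and only if, $D\ge r-\max(0,\Re\varrho)$.
2. For $\Re\varrho>0$ and any $a\in\,]0,A]$, the corresponding criterion is $d\ge\max\{A+r-\Re\varrho,\ r(A-a)/\Re\varrho\}$.
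3. For $a=d=A$, nothing is assumed in short intervals. The iterated logarithms in (1.3) and in [1; th. 1.2] may then be deleted, unless $\varrho=r$ and $\vartheta=1$. In that case a factor $\log_2x$ is necessary, and has to be inserted in the version of [1; th. 1.2] quoted here. Moreover, no improvement is possible for the real members of $\mathcal F(r,\sigma)$, a point left open in [1].

We make no claim of optimality for the last two terms of (1.13) when an upper bound for $|f(p)|$ is prescribed in advance.

Finally, the condition $c<\alpha$ cannot be relaxed.

**Theorem 1.4.** *Let $A>0$, $0<\alpha<1$, $c\ge\alpha$, $\varrho=0$. There is a multiplicative $f$ satisfying (1.7), (1.4) with $a=A$, $H=x^\alpha$, and $\sum_{p\le x}|f(p)|/p\le c\log x$, with the following property. If $c>\alpha$, then $M(x;f)\ll x(\log x)^C$ holds for no $C$. If $c=\alpha$ and $A>8$, then (1.10) fails.*

The convolution exponential, and the idea of splitting the measure carried by the primes, come from the theory of Beurling numbers: see Diamond [4] and [5], and [2], [8] for the use of Banach algebras there. We split the measure at each scale so that the irregular part has many vanishing moments, and then exchange the scales one at a time, in the manner of Lindeberg. The upper bounds do not rely on the expansion of $M(x;\tau_\varrho)$. As for lower bounds, examples showing that the power of $\log x$ is correct in certain ranges appear in [6] and [1; § 5], and we borrow from [1; § 5.2] the use of resonance with $p^{it}$.

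## 2. A general estimate

### 2.1. Statement

Theorems 1.1 and 1.2 follow from a bound in which (1.7) is the only size condition.

**Proposition 2.1.** *Let $0<a\le A$, $1<q\le2$, $N>1$. Let $H(w)\ge1$ be non-decreasing, with $H(w)\gg w^{A-a}$ for $w\ge1$. Let $f$ be multiplicative and satisfy (1.1), (1.7), and (1.8) with $H=H(\log x)$. For $j\ge0$, put $v_j:=q^j$ and*
$$\eta_j:=\frac1{v_j^{a+1}H(v_j)},\qquad P_j:=\exp\sum_{\log p\le v_{j+2}}\frac{|f(p)|}p,\qquad U_j:=v_{j+2}+\sum_{\log p\le v_{j+2}}\frac{|f(p)|\log p}p.$$
*Then (1.2) holds and, with $u:=\log x$,*
$$\frac{R(x;f)}x\ll\frac{E(u)}{u^{A+1}}+\sum_{v_j\le u}\frac{P_j\eta_j}{(1+u/U_j)^N}+\sum_{v_j\le u}P_j\min\Big(\frac1{u^{A+1}},\frac{\eta_jU_j}{u^{a+1}}\Big).\tag{2.1}$$

Note that $\eta_j\ll v_j^{-A-1}$.

### 2.2. Setting

We work with locally finite complex measures on $[0,\infty[$ under additive convolution. Functions are extended by $0$ to the negative axis and identified with densities. We write $\delta_w$ for the Dirac mass at $w$, $\widehat\mu$ for the Laplace transform, and $\exp^*\mu:=\sum_{n\ge0}\mu^{*n}/n!$. This series converges in total variation on bounded sets, and $|\exp^*\mu|\le\exp^*|\mu|$. Put
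$$k(w):=\mathrm e^{-w}\ \ (w\ge0),\qquad\mu_f:=\sum_n\frac{f(n)}n\delta_{\log n},\qquad\Pi:=\sum_p\frac{f(p)}p\delta_{\log p}.$$
Then $M(x;f)/x=(\mu_f*k)(u)$.

As in [12] and [1], we pass to the *exponentially multiplicative* function with values $f(p)^\nu/\nu!$ at $p^\nu$, whose measure is $\exp^*\Pi$. Define the multiplicative function $f_1$ by $\sum_\nu f_1(p^\nu)X^\nu=\mathrm e^{-f(p)X}\sum_\nu f(p^\nu)X^\nu$. Then $f_1(p)=0$, and $\sum_{\nu\ge2}|f_1(p^\nu)|p^{-\nu\sigma}$ is at most a constant times the general term of (1.7). Hence
$$\mu_f=\mu_{f_1}*\exp^*\Pi,\qquad\sum_n|f_1(n)|n^{-\sigma}\ll1.\tag{2.2}$$

For a measure $\beta$, define
$$\|\beta\|_u:=|\beta|([0,u])+\sup_{0\le w\le u}\Big\{(1+w)^{a+1}(|\beta|*k)(w)+(1+w)^{A+1}|(\beta*k)(w)|\Big\}.$$
By (2.2), we have $\|\mu_{f_1}\|_u\ll1$.

**Lemma 2.2.** *For all measures $\beta,\gamma$ and all $u\ge0$,*
$$(\beta*\gamma*k)(u)\ll\|\beta\|_u\Big\{\sup_{[u/2,u]}|\gamma*k|+\min\Big(\frac{|\gamma|([0,u])}{(1+u)^{A+1}},\ \sum_{0\le n\le u}\frac{\sup_{[n,n+1]}|\gamma*k|}{(1+u)^{a+1}}\Big)\Big\}.\tag{2.3}$$
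*Moreover, $\|\beta*\gamma\|_u\le C\|\beta\|_u\|\gamma\|_u$ and $\|\exp^*\beta\|_u\ll\exp(C\|\beta\|_u)$, where $C$ depends only on $A$.*

*Proof.* The restriction of $\beta$ to $[0,u/2]$ contributes the first term. Let $\beta^+$ be the restriction to $]u/2,\infty[$. The function $\beta^+*k$ vanishes on $[0,u/2]$ and, for $u/2<w\le u$,
$$(\beta^+*k)(w)=(\beta*k)(w)-\mathrm e^{u/2-w}(\beta*k)(u/2)\ll\|\beta\|_u(1+u)^{-A-1}.$$
Convolution with $\gamma$ gives the first term of the minimum. For the second, convolve $\beta^+$ with $\gamma*k$ and use $|\beta|([w-1,w])\le\mathrm e\,(|\beta|*k)(w)$.

The product inequality follows from (2.3) and its analogue for $|\beta|,|\gamma|$ with $a$ in place of $A$. Summing the exponential series gives the last bound. ∎

### 2.3. The continuous model

Fix a smooth non-decreasing function $\chi$, equal to $0$ for $w\le1$ and to $1$ for $w\ge q$. Write
$$\exp^*\big(\varrho\chi(w)/w\big)=\delta_0+\omega.$$
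The series is locally finite, so $\omega$ is smooth and vanishes for $w\le1$.

**Lemma 2.3.** *For $\Re s>0$ we have $1+\widehat\omega(s)=s^{-\varrho}Z(s)$, where $Z(s)=\sum_\ell z_\ell s^\ell$ is entire. For fixed integers $n,L\ge0$,*
$$\omega^{(n)}(w)=\sum_{0\le\ell<L}\frac{z_\ell w^{\varrho-1-\ell-n}}{\Gamma(\varrho-\ell-n)}+O\big(w^{\Re\varrho-1-L-n}\big)\qquad(w\ge1).\tag{2.4}$$

*Proof.* The function $Y:=\widehat{\chi'}$ is entire, $Y(0)=1$, and $Y(s)\ll_m\mathrm e^{-\Re s}(1+|s|)^{-m}$ for $\Re s\ge-1$. The transform of $\chi(w)/w$ is
$$\Lambda(s)=\int_0^\infty\frac{Y(s+y)}{s+y}\,\mathrm dy.$$
Since $\Lambda'(s)=-Y(s)/s$, the function $\Lambda(s)+\log s$ extends to an entire function. This proves the first assertion. Also, $\Lambda(s)\ll_m|s|^{-m}$ for $|\Re s|\le1\le|\Im s|$. Hence
$$\omega^{(n)}(w)=\frac1{2\pi i}\int_{\Re s=1}s^n\big(\mathrm e^{\varrho\Lambda(s)}-1\big)\mathrm e^{sw}\,\mathrm ds.$$
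Move the line to $\Re s=-1$, keeping a loop around $[-1,0]$ which circles the origin at distance $1/w$. The vertical parts contribute $O(\mathrm e^{-w})$. On the loop, expand $Z$ to order $L$ and apply Hankel's formula. ∎

**Lemma 2.4.** *If $h$ is measurable and $h(w)\ll(1+w)^{-A-1}$, then $\widehat h(s)Z(s)=\sum_{j\le J}c_js^j+o(s^J)$ as $s\to0+$ for suitable $c_j$, and*
$$h(u)+(h*\omega)(u)=\sum_{j\le J}\frac{c_ju^{\varrho-1-j}}{\Gamma(\varrho-j)}+O\Big(\frac{E(u)}{u^{A+1}}\Big)\qquad(u\ge1).$$

*Proof.* Let $Q_j(w)$ be the coefficient of $s^j$ in $Z(s)\mathrm e^{-ws}$. As $J<A$, the first assertion holds with $c_j=\int_0^\infty hQ_j$.

In $\int h(w)\omega(u-w)\,\mathrm dw$, the range $w>u/2$ contributes $\ll u^{-A-1}\int_0^u|\omega|\ll E(u)u^{-A-1}$. Here we use (2.4), and the fact that $\omega=0$ if $\varrho=0$. For $0\le w\le u/2$, (2.4) and Taylor's formula give
$$\omega(u-w)=\sum_{j\le J+1}\frac{Q_j(w)u^{\varrho-1-j}}{\Gamma(\varrho-j)}+O\big((1+w)^{J+2}u^{\Re\varrho-J-3}\big).\tag{2.5}$$
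Integrate against $h$. The error term contributes $O(u^{\Re\varrho-A-1})$, and so does the extension to infinity of the integrals with $j\le J$. The term $j=J+1$ satisfies the same bound if $A<J+1$. If $A=J+1$, it is $\ll u^{\Re\varrho-A-1}\log2u$, and it vanishes when $A-\varrho\in\{0,1,\dots\}$. ∎

### 2.4. Splitting the prime measure

Put $\chi_j(w):=\chi(w/v_j)$ and $\psi_j:=\chi_j-\chi_{j+1}$. Then $\psi_j\ge0$ is supported on $[v_j,v_{j+2}]$, and $\sum_{j\ge0}\psi_j=\chi$. Set
$$\nu_j:=\psi_j\cdot(\Pi-\varrho\,\mathrm dw/w),\qquad n_0:=\lceil N+|\varrho|+A\rceil.$$

**Lemma 2.5.** *We have $\nu_j=b_j+\mathrm dG_j$, where the measure $b_j$ and the right-continuous function $G_j$ are supported on $[v_j,v_{j+2}]$, and*
$$G_j(w)\ll\eta_j,\qquad\int w^nG_j(w)\,\mathrm dw=0\quad(0\le n<n_0),\tag{2.6}$$
$$|b_j|(I)\ll v_j^{-a-1},\qquad b_j(I)\ll v_j^{-A-1}\tag{2.7}$$
*for all intervals $I$ of length at most $1$.*

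*Proof.* The measure $\nu_j$ is $\psi_j(w)\mathrm e^{-w}/w$ times the differential of $\sum_{p\le\mathrm e^w}f(p)\log p-\varrho\mathrm e^w$. Let $W:=\,]w,w+\frac12]$ with $w\ge v_j$. For an interval $I\subset W$, partial integration gives
$$\nu_j(I)\ll\mathrm e^{-w}v_j^{-1}\sup_{I'\subset I}|\Delta(\exp I')|.$$
So $\nu_j(I)\ll v_j^{-A-1}$ by (1.1). By (1.8), there is a constant $C$ such that
$$\sum_i|\nu_j(I_i)|\le Cv_j^{-a-1}\tag{2.8}$$
for any family of at most $H(v_j)$ disjoint subintervals of $W$.

Let $G(y):=\nu_j([0,y])$. Put $w_0:=v_j$, and let $w_{i+1}$ be the least $y>w_i$ with $|G(y)-G(w_i)|\ge3C\eta_j$, or $\infty$ if there is none. The process stops because $G$ has bounded variation. Define $G^*:=G(w_i)$ on $[w_i,w_{i+1}[\,\cap\,[v_j,v_{j+2}[$, and $G^*:=G$ outside $[v_j,v_{j+2}[$. Thus $|G-G^*|\le3C\eta_j$.

By (2.8), $W$ cannot contain $\lfloor H(v_j)\rfloor$ of the intervals $]w_i,w_{i+1}]$. Hence (2.8) applies to the family of all those it contains. The first jump of $G^*$ in $W$, and a possible jump at $v_{j+2}$, are $\ll\eta_j+v_j^{-a-1}$. Therefore $|\mathrm dG^*|(W)\ll v_j^{-a-1}$.

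Fix smooth functions $\varphi_m$, supported in $]1,q^2[$, such that $\int y^n\varphi_m(y)\,\mathrm dy=\mathbf 1_{m=n}$ for $0\le m,n<n_0$. Put
$$Q(w):=\sum_{m<n_0}\varphi_m(w/v_j)\int y^m(G-G^*)(v_jy)\,\mathrm dy.$$
Then $Q\ll\eta_j$ and $Q'\ll\eta_j/v_j$. Take $G_j:=G-G^*-Q$ and $b_j:=\mathrm d(G^*+Q)$. We obtain (2.6) and the first bound of (2.7). The second follows from $b_j(I)=\nu_j(I)+O(\eta_j)$. ∎

### 2.5. Completion of the argument

Put
$$b:=\sum_jb_j,\qquad\beta:=\mu_{f_1}*\exp^*\big((1-\chi)\Pi+b\big).$$
By (2.7) and Lemma 2.2, we have $\|b\|_u\ll1$ and $\|\beta\|_u\ll1$, uniformly in $u$. By (2.2), $\mu_f=\beta*\exp^*(\chi\Pi-b)$.

We compare the last factor with $\delta_0+\omega$. By scaling,
$$\exp^*(\varrho\chi_j(w)/w)=\delta_0+\omega_j,\qquad\omega_j(w):=\omega(w/v_j)/v_j.$$
For $0\le\theta\le1$, set
$$\Xi_{j,\theta}:=\sum_{i<j}(\psi_i\Pi-b_i)+\theta\,\mathrm dG_j,\qquad\Pi_j:=\Xi_{j,0}+\varrho\chi_j(w)/w.$$
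Then $\exp^*\Pi_0=\delta_0+\omega$, $\Pi_{j+1}-\Pi_j=\mathrm dG_j$, and $\Pi_j=\chi\Pi-b$ on $[0,v_j]$. Consequently
$$\exp^*(\chi\Pi-b)=\delta_0+\omega+\sum_{j\ge0}\gamma_j,\tag{2.9}$$
where
$$\gamma_j:=\exp^*\Pi_{j+1}-\exp^*\Pi_j=(\delta_0+\omega_j)*\mathrm dG_j*\Theta_j,\qquad\Theta_j:=\int_0^1\exp^*\Xi_{j,\theta}\,\mathrm d\theta.$$
The measure $\gamma_j$ is supported on $[v_j,\infty[$.

The measure $\Xi_{j,\theta}$ is supported on $[0,v_{j+2}]$, where
$$|\Xi_{j,\theta}|\le|\Pi|+\sum_{i\le j}|b_i|+|\varrho|\psi_j(w)/w.$$
The last two terms have bounded total mass. Since $\mathrm e^y\le1+2y$ on $[0,1]$, we get $\int\mathrm e^{w/U_j}\,\mathrm d|\Xi_{j,\theta}|\le\log P_j+O(1)$. Hence
$$\int\mathrm e^{w/U_j}\,\mathrm d|\exp^*\Xi_{j,\theta}|\ll P_j.\tag{2.10}$$

For $m=0,1$, Taylor's formula to order $n_0$, together with (2.4) and (2.6), gives
$$(G_j*\omega_j^{(m)})(w)=v_j^{-m}\int_1^{q^2}G_j(v_jy)\,\omega^{(m)}\Big(\frac w{v_j}-y\Big)\mathrm dy\ll\frac{\eta_jv_j^{-m}}{(1+w/v_j)^N}.\tag{2.11}$$
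The function $G_j$ itself satisfies this bound with $m=0$.

The distribution function of $\gamma_j$ is $S_j:=(G_j+G_j*\omega_j)*\Theta_j$. We have $U_j\ge v_j$, and
$$1+w/U_j\le(1+y/U_j)\big(1+(w-y)/U_j\big)\qquad(0\le y\le w).$$
So (2.10) and (2.11) yield $S_j(w)\ll P_j\eta_j(1+w/U_j)^{-N}$. As $\gamma_j*k=S_j-S_j*k$, it follows that
$$(\gamma_j*k)(w)\ll P_j\eta_j(1+w/U_j)^{-N}.\tag{2.12}$$
On the other hand,
$$\gamma_j=\exp^*\Xi_{j,1}-\exp^*\Xi_{j,0}+(G_j*\omega_j')*\Theta_j,$$
and so, by the same two estimates,
$$|\gamma_j|([0,\infty[)\ll P_j.\tag{2.13}$$

Put $h:=\beta*k$, so that $h(w)\ll(1+w)^{-A-1}$. By (2.9),
$$M(x;f)/x=h(u)+(h*\omega)(u)+\sum_{v_j\le u}(\beta*\gamma_j*k)(u).$$
Apply Lemma 2.4 to the first two terms, and (2.3), (2.12), (2.13) to the others. This gives (2.1), with the coefficients $c_j$ of Lemma 2.4.

It remains to identify these coefficients. For $s>0$, the series $\sum_pf(p)p^{-1-s}$ converges by (1.1), and our decomposition gives
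$$\frac{s^\varrho F(1+s)}{1+s}=\widehat h(s)Z(s)\exp\Big\{s\sum_j\widehat G_j(s)\Big\}.$$
By (2.6), we have $\sum_j\widehat G_j(s)\ll\sum_jv_j^{-A}\min\{1,(sv_j)^{n_0}\}\ll s^A$. So (1.2) holds with the same $c_j$. ∎

## 3. Proofs of Theorems 1.1 and 1.2

Let $\Sigma_1$ and $\Sigma_2$ denote the two sums in (2.1).

### 3.1. Proof of Theorem 1.1

Take $H(w)=\mathrm e^{\alpha w}$ and $N=A+1$. In case (ii), the size hypothesis of (i) holds with $c=\alpha/2$. Choose $q$ so that $cq^2<\alpha$. Then $U_j\ll v_j^2$, and $P_j\eta_j\ll\mathrm e^{-\varepsilon v_j}$ for some $\varepsilon>0$. Hence
$$\Sigma_1\ll u^{-A-1}\sum_jv_j^{2A+2}\mathrm e^{-\varepsilon v_j}\ll u^{-A-1}.$$
If $a=A$, the second term of the minimum gives $\Sigma_2\ll u^{-A-1}$ in the same way.

In case (ii), that term shows that the indices with $v_j>C\log2u$ contribute $O(u^{-A-1})$ to $\Sigma_2$, provided $C$ is large. Since $P_j\ll v_j^r$, the other indices contribute $\ll u^{-A-1}(\log2u)^r$. ∎

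### 3.2. Proof of Theorem 1.2

Take $H(w)=w^{d-a}$, $q=2$, $N=d+1$. Then $\eta_j=v_j^{-d-1}$, $P_j\ll v_j^r$ and $U_j\ll v_j$. Thus $\Sigma_1\ll u^{r-d-1}$ and
$$\Sigma_2\ll\sum_{v_j\le u}v_j^r\min\big(u^{-A-1},\,v_j^{-d}u^{-a-1}\big).$$
Let $v:=u^{(A-a)/d}$. The terms with $v_j\le v$ contribute $\ll v^ru^{-A-1}$. So do the others if $d>r$. If $d\le r$, they contribute $\ll u^{r-d-a-1}\log2u\ll u^{r-d-1}$. This proves (1.13).

Now assume only that $V(x,(\log x)^d)=o(x)$, and follow Section 2 with $a=0$. In (2.8), $C$ may be replaced by a positive quantity tending to $0$ as $j\to\infty$. Lemma 2.5 then holds with $|b_j|(I)=o(1/v_j)$. Therefore $\|b\|_u$ and the total mass of $\sum_{v_j\le u}|b_j|$ are $o(\log u)$.

By Lemma 2.2, $\|\beta\|_u\le u^{o(1)}$, and the bounds (2.10), (2.12), (2.13) are multiplied by $u^{o(1)}$ for $v_j\le u$. Lemma 2.4 applies with $A-\varepsilon$ in place of $A$, which leaves $J$ unchanged for small $\varepsilon>0$. The last assertion follows. ∎

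## 4. Limitations

In this section we use the prime number theorem with remainder $O(x\mathrm e^{-c\sqrt{\log x}})$, and the mean value theorem [9]
$$\frac1T\int_T^{2T}\Big|\sum_{n\le y}a_nn^{it}\Big|^2\mathrm dt\ll\Big(1+\frac yT\Big)\sum_{n\le y}|a_n|^2.\tag{4.1}$$
We write $\operatorname{sgn}z:=z/|z|$, with $\operatorname{sgn}0:=1$.

### 4.1. Proof of Theorem 1.3(i)

Let $|g(p)|\le(\log p)^{-A}$, and let $f_z$ have Dirichlet series $\zeta(s)^\varrho\exp\{z\sum_pg(p)p^{-s}\}$. If $g$ is supported on large enough primes, then $|f_z|\le\tau_B$ for $|z|\le1$.

The function $z\mapsto R(x;f_z)$ is entire. By Theorem 1.2 with $a=A$ and $d=A+r$, it is $\ll xE(u)/u^{A+1}$, uniformly for $|z|\le1$. Hence, for $|z|\le\frac12$,
$$R(x;f_z)-R(x;f_0)=zx\sum_p\frac{g(p)}pK_u(\log p)+O\Big(\frac{|z|^2xE(u)}{u^{A+1}}\Big),\tag{4.2}$$
where
$$K_u(w):=m(u-w)-\sum_{j\le J}\frac{Q_j(w)u^{\varrho-1-j}}{\Gamma(\varrho-j)},\qquad m(w):=\mathrm e^{-w}M(\mathrm e^w;\tau_\varrho).$$
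Here the $Q_j$ are formed with $Z(s):=\{s\zeta(1+s)\}^\varrho/(1+s)$, so $Q_j$ has leading term $(-w)^j/j!$. The classical Selberg–Delange theorem [11; th. II.5.2] states that $m$ satisfies (2.4) for $n=0$ with this $Z$. Hence $m$ also satisfies (2.5).

We claim that, for large $u$,
$$\sum_{\sqrt u<\log p\le2u}\frac{|K_u(\log p)|}{p(\log p)^A}\gg\frac{E(u)}{u^{A+1}}.\tag{4.3}$$
In this range, $K_u(w)=m(u-w)+O(u^{\Re\varrho-1})$. There are four cases.

- If $\Re\varrho<0$ or $\varrho=0$, use the primes in $]x/2,x]$, for which $m(u-\log p)\ge\frac12$.
- If $\Re\varrho=0$ and $\varrho\ne0$, then $|m(w)|\gg1/w$ for $w\ge w_0$. The primes with $w_0\le u-\log p\le\sqrt u$ contribute $\gg u^{-A-1}\log u$.
- If $\Re\varrho>0$ and $\vartheta=0$, use $u<\log p\le2u$. Uniformly for $1<y\le2$, the function $u^{1-\varrho}K_u(uy)$ tends to the non-zero polynomial $-\sum_{j\le J}(-y)^j/\{j!\,\Gamma(\varrho-j)\}$.
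- If $\Re\varrho>0$ and $\vartheta=1$, then (2.5) gives $|K_u(w)|\asymp w^Au^{\Re\varrho-A-1}$ for $u^{1/2}<w\le u^{2/3}$. The corresponding sum of $1/p$ is $\gg\log u$.

This proves (4.3).

Now choose a rapidly increasing sequence $(u_n)$. For $\sqrt{u_n}<\log p\le2u_n$, set
$$g(p):=\pm\,\overline{\operatorname{sgn}K_{u_n}(\log p)}\,(\log p)^{-A},$$
and put $g(p):=0$ elsewhere. The sign depends only on $n$. Choose it so that, at $u=u_n$, the first $n$ ranges together contribute at least the left side of (4.3), in modulus, to the sum in (4.2). The later ranges contribute $O_{u_n}(u_{n+1}^{(J-A)/2})$, which is negligible.

Take $z>0$ small and fixed in (4.2). Then one of $f_0$, $f_z$ has the required property. Both are real if $\varrho$ is real. ∎

This also proves (ii) and (iii) whenever $E$ is the dominant term. From now on, we assume that $E$ is of smaller order than the largest term.

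### 4.2. An inductive scheme, and the proof of Theorem 1.3(ii)

All functions below are exponentially multiplicative. Write $\varrho=|\varrho|\xi$, where $\xi=\mathrm e^{i\theta_0}$ is real if $\varrho$ is. Choose signs $\varepsilon_p=\pm1$ greedily so that $\sum_{p\le y}(r\varepsilon_p-|\varrho|)\ll1$, and start from $f(p):=r\xi\varepsilon_p$. Then $\sum_{p\le y}\{f(p)-\varrho\}\log p\ll\log y$, so (1.1) and (1.4) hold.

At stage $\ell\ge1$, we modify $f(p)$ on a range $X<p\le2x$, where $X$ is as large as we please in terms of the previous stages. Each modification will preserve (1.1) and (1.4), with constants independent of $\ell$. It will also change each sum $\sum_{p\le y}|f(p)|/p$ by at most $2^{-\ell}$. So, uniformly at all stages,
$$\sum_{p\le y}\frac{|f(p)|}p=r\log_2y+O(1).\tag{4.4}$$
We shall always have $f(p)\ll\log p$, so the limit function belongs to $\mathcal F(r,\sigma)$.

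Suppose that $g$ is supported on primes $p>Y$ and that $\sum_{p\le y}g(p)\log p\ll y/(\log y)^A$. Adding $g(p)$ to $f(p)$ multiplies $F(s)$ by $\exp\sum_pg(p)p^{-s}$. By partial summation, this changes $c_j$ by $O((\log Y)^{j-A})$. In particular, later stages have a negligible effect on $R(x;f)$.

Each stage ends by adding $\pm g$, for such a $g$ with $Y=\sqrt x$. Since $M(x;f)$ depends linearly on the values $f(p)$ with $p>\sqrt x$, one of the two signs gives
$$|R(x;f)|\ge|\mathcal L|-O(xu^{\Re\varrho-A-1}),\qquad\mathcal L:=\sum_{n<\sqrt x}f(n)\sum_{p\le x/n}g(p).\tag{4.5}$$
The error term is negligible under our present assumption, so it suffices to make $\mathcal L$ large.

To prove (ii), let $L:=u^{(A-a)/2}$. For $n\le L$, put $N_n:=\lfloor xu^{a-A-1}/n\rfloor$. Set $g(p):=u^{-a}\,\overline{\operatorname{sgn}f(n)}$ on the last $N_n$ primes not exceeding $x/n$, and give $g$ the opposite value on the next $N_n$ primes. Put $g(p):=0$ elsewhere. These primes are of the form $\{1+O(L^{-2})\}x/n$, so the groups attached to distinct $n$ do not overlap.

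We have $\sum_{p\le y}g(p)\ll yu^{-A-1}$, and this sum vanishes for $y>2x$. So (1.1) is preserved. As $|g(p)|\le u^{-a}$, the Brun–Titchmarsh inequality gives (1.4), and $\sum_p|g(p)|/p\ll u^{-a}$. Finally,
$$\mathcal L=u^{-a}\sum_{n\le L}|f(n)|N_n\gg\frac x{u^{A+1}}\sum_{n\le L}\frac{|f(n)|}n\gg\frac{x(\log u)^r}{u^{A+1}}.$$
The last bound follows from (4.4), on restricting to integers free of primes $>L^\varepsilon$ and applying Markov's inequality to $\log n$. ∎

### 4.3. Proof of Theorem 1.3(iii)

To lose no more than a constant factor, we need a frequency that also resonates with the values already chosen.

**Lemma 4.1.** *Let $C>0$, $X\ge X_0(C)$, $\varepsilon>0$, and $|z_p|=1$ for $p\le X$. For all large $T$, there is a $t\in[T,2T]$ such that $|p^{it}-z_p|<\varepsilon$ for $p\le X$ and*
$$\sum_{X<p\le y}p^{imt}\log p=\int_X^yw^{imt}\,\mathrm dw+O_C\Big(\frac y{(\log y)^C}\Big)\qquad(y\ge X,\ m\in\mathbb Z,\ |m|\le2\log y).$$

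*Proof.* If $m=0$, or if $y>y^*:=\exp\{(\log T)^3\}$, the estimate follows from the prime number theorem. Otherwise the integral is $\ll y/T$ and may be ignored.

Define a grid by $y_0:=X$ and $y_{i+1}:=y_i+y_i/(\log y_i)^{C+1}$. It suffices that the sum have modulus $<y/(\log y)^C$ at all grid points $y\le y^*$, for $1\le m\le3\log y$. By (4.1), one such condition fails for a proportion $\ll(\log y)^{2C+1}(1/y+1/T)$ of $[T,2T]$. So, for any fixed $Y>X$, the conditions with $Y<y\le y^*$ exclude a proportion $O(Y^{-1/2}+T^{-1/2})$.

By the Kronecker–Weyl theorem, the $p^{it}$ with $p\le Y$ become independent and uniform on the circle as $T\to\infty$. In this model, the conditions on $p\le X$ hold with some probability $\pi_0>0$. By Chebyshev's inequality, the grid conditions with $y\le Y$ hold with probability $1-O(X^{-1/2})>\frac12$. These two events are open and independent. Hence, for large $T$, both hold for a proportion at least $\pi_0/2$ of $[T,2T]$. Choose $Y$ large in terms of $\pi_0$, and then $T$ large. ∎

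*First step: resonance.* Let $\mathcal K_n(\theta):=\sum_{|m|<n}(1-|m|/n)\mathrm e^{im\theta}$ be Fejér's kernel, and put
$$\phi_n(\theta):=\tfrac12\xi\big\{(r+|\varrho|)\mathcal K_n(\theta-\theta_0)-(r-|\varrho|)\mathcal K_n(\theta-\theta_0-\pi)\big\}.$$
This is real if $\varrho$ is. When $|\varrho|<r$, we may instead use the fixed polynomial
$$\phi_n(\theta):=r\mathrm e^{i\theta}\{1-\lambda+\lambda\mathcal K_m(\theta-\theta_0)\},$$
where $m$ and $\lambda\in[0,1]$ satisfy $\lambda(1-1/m)=|\varrho|/r$. In both cases, for large $n$:

- $\phi_n$ has mean $\varrho$;
- $\phi_n(\theta)\mathrm e^{-i\theta}$ has mean $r+O(1/n)$;
- $|\phi_n|$ is majorized by a trigonometric polynomial of degree at most $n$ and mean $r$.

Take $X$ with $\log X$ an integer, and let $v$ be a large integer. Apply Lemma 4.1 with $C=d+1$, $T=v^d$, $z_p=\operatorname{sgn}f(p)$ and $\varepsilon=1/X$. Redefine
$$f(p):=\phi_n(t\log p)\qquad(\mathrm e^{n-1}<p\le\mathrm e^n,\ \log X<n\le v).$$
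Let $P$ be a trigonometric polynomial of degree at most $n$, with mean $P_0$ and bounded $L^1$ norm. Its coefficients are bounded, and so is a primitive of $P-P_0$. Since $t\ge n^d$, the lemma gives
$$\sum_{\mathrm e^{n-1}<p\le y}\{P(t\log p)-P_0\}\log p\ll\frac{\mathrm e^n}{n^d}\qquad(\mathrm e^{n-1}<y\le\mathrm e^n).$$

Apply this to the three polynomials listed above. For $X<y\le\mathrm e^v$, we first get
$$\sum_{X<p\le y}\{f(p)-\varrho\}\log p\ll y/(\log y)^d,$$
which preserves (1.1) and (1.4). Next, since $|f(p)|\ge\Re\{f(p)p^{-it}\}$, both sums
$$\sum_{X<p\le y}\frac{|f(p)|-r}p,\qquad\sum_{X<p\le y}\frac{\Re\{f(p)p^{-it}\}-r}p$$
are $\ll(\log X)^{-\min(1,d)}$. So (4.4) is preserved. By the choice of the $z_p$, we also have
$$\Re\sum_{p\le\mathrm e^v}f(p)p^{-1-it}=r\log v+O(1).$$
Put $s:=1/v+it$. In view of (4.4), the current function satisfies
$$|F(1+s)|\gg v^r,\qquad\sum_n|f(n)|n^{-1-1/(2v)}\ll v^r.\tag{4.6}$$

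*Second step: the large primes.* Let $C_0$ be a large constant. According to which term dominates in (1.13), define $x=\mathrm e^u$ and an amplitude $\mathfrak a$ by
$$u:=C_0v,\quad\mathfrak a:=r\quad\text{(third term)},\qquad\text{or}\qquad u:=v^{d/(A-a)},\quad\mathfrak a:=ru^{-a}\quad\text{(second term)}.$$
In the latter case $a<A$, since $E$ is not dominant. In both cases $u\ge C_0v$ for large $v$. Let $g$ be one of the two functions, supported on $\sqrt x<p\le x$, given by
$$\xi\mathfrak a\frac{\log p}u\,\Re\{(p/x)^s\},\qquad\xi\mathfrak a\frac{\log p}u\,\Im\{(p/x)^s\}.$$
The prime number theorem gives $\sum_{p\le y}g(p)\log p\ll\mathfrak ay/t$. For the third term this is $\ll yu^{-d}$. For the second it is $\ll yu^{-A}$, and moreover $g(p)\ll u^{-a}$. In either case, (1.1) and (1.4) are preserved.

On the support of $g$, we have $|r\xi\varepsilon_p\pm g(p)|=r\pm\varepsilon_pg(p)/\xi$. By partial summation,
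$$\sum_{p\le y}\frac{\varepsilon_pg(p)}p=\frac{|\varrho|}r\sum_{p\le y}\frac{g(p)}p+O\Big(\frac t{\sqrt x}\Big)\ll\frac1t.$$
So (4.4) is preserved too.

Finally, the prime number theorem and (4.6) yield
$$\begin{aligned}\sum_{n<\sqrt x}f(n)\sum_{\sqrt x<p\le x/n}\Big(\frac px\Big)^s\log p&=\frac x{1+s}\Big\{F(1+s)+O\Big(1+\sum_n\frac{|f(n)|}{n\max(n,\sqrt x)^{1/v}}\Big)\Big\}\\&=\frac x{1+s}\Big\{F(1+s)+O\big(1+\mathrm e^{-C_0/4}v^r\big)\Big\}.\end{aligned}$$
The constants in (4.6) do not depend on $C_0$. So, for large $C_0$, one of the two choices of $g$ gives $|\mathcal L|\gg\mathfrak axv^r/(ut)$. According to the case, this is
$$\gg xu^{r-d-1}\qquad\text{or}\qquad\gg xu^{r(A-a)/d-A-1}.$$
The result follows from (4.5). ∎

### 4.4. Proof of Theorem 1.4

We take $f$ exponentially multiplicative, with $f(p)=0$ outside a very sparse sequence of blocks $]y,2y]$. Consider one block and put $v:=\log y$. We may assume that the earlier blocks contribute at most $\frac12\log v$ to $\sum_p|f(p)|/p$.

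Divide the block into $L:=\lceil y^\alpha v^{A+3}\rceil$ equal cells, and put $T:=Lv^3$. Let $m_p$ be the mean of $p'^{\,it}$ over the primes $p'$ in the cell of $p$. By (4.1), some $t\in[T,2T]$ satisfies
$$\sum_{y<p\le2y}|m_p|^2\ll Ly/T=y/v^3.$$
By the Cauchy–Schwarz inequality, $\sum_p|m_p|\ll y/v^2$. On the block, define
$$f(p):=K\,\frac{p^{it}-m_p}{\log p},\qquad\text{where}\quad K\sum_{y<p\le2y}\frac1{p\log p}=cv-\log v.$$
Then $K\asymp v^3$, so (1.7) holds for $\sigma>\frac12$.

The sum of $f(p)\log p$ over each cell vanishes. Hence its sum over any subinterval of the block is $\ll Ky/L\ll y^{1-\alpha}/v^A$, which gives (1.4). Over the block, both $\sum|f(p)|/p$ and $\sum f(p)p^{-1-it}$ equal $cv-\log v+O(1)$. In particular, the size condition holds.

Let $s=1+it+z/v^2$ with $|z-1|\le\frac12$. The later blocks contribute $o(1)$ to $\log F(s)$. The earlier ones contribute a constant of modulus at most $\frac12\log v$, up to $o(1)$. On the current block, $p^{-z/v^2}=1-z/v+O(v^{-2})$. Therefore
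$$F(s)/s=\{1+o(1)\}\,\Phi\,\mathrm e^{-cz},$$
where $\Phi$ is independent of $z$ and $|\Phi|\gg y^c/(v^2T)\gg y^{c-\alpha}v^{-A-8}$. By Cauchy's formula, for each fixed $n$, the $n$th derivative of $F(s)/s$ with respect to $s$ has modulus $\gg v^{2n}|\Phi|$ at $z=1$.

Suppose that $M(x;f)\ll x(\log2x)^{\gamma-1}$, and take $n>|\gamma|$. The formula $F(s)/s=\int_1^\infty M(x;f)x^{-s-1}\,\mathrm dx$ shows that the same derivative is $\ll v^{2n+2\gamma}$. Hence
$$y^{c-\alpha}\ll v^{A+8+2\gamma}.$$
This is impossible if $c>\alpha$. If $c=\alpha$ and $A>8$, it excludes $\gamma=-A$. Since $R(x;f)=M(x;f)$ and $E\asymp1$ for $\varrho=0$, the estimate (1.10) then fails. ∎

## References

[1] R. de la Bretèche & G. Tenenbaum, Remarks on the Selberg–Delange method, *Acta Arith.* **200** (2021), 349–369. Statements and numbering are quoted from the October 2020 version, arXiv:2010.12929.

[2] G. Debruyne & J. Vindas, On Diamond's $L^1$ criterion for asymptotic density of Beurling generalized integers, arXiv:1704.03771.

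[3] H. Delange, Sur des formules de Atle Selberg, *Acta Arith.* **19** (1971), 105–146.

[4] H. G. Diamond, When do Beurling generalized integers have a density?, *J. reine angew. Math.* **295** (1977), 22–39.

[5] H. G. Diamond & W.-B. Zhang, *Beurling generalized numbers*, Mathematical Surveys and Monographs, Amer. Math. Soc., 2016.

[6] A. Granville & D. Koukoulopoulos, Beyond the LSD method for the partial sums of multiplicative functions, *Ramanujan J.* **49** (2019), 287–319.

[7] M. N. Huxley, On the difference between consecutive primes, *Invent. Math.* **15** (1972), 164–170.

[8] J.-P. Kahane, Conditions for Beurling's integers to have a density, arXiv:1611.04432.

[9] H. L. Montgomery & R. C. Vaughan, Hilbert's inequality, *J. London Math. Soc.* (2) **8** (1974), 73–82.

[10] A. Selberg, Note on a paper by L. G. Sathe, *J. Indian Math. Soc.* **18** (1954), 83–87.

[11] G. Tenenbaum, *Introduction to analytic and probabilistic number theory*, 3rd ed., Graduate Studies in Mathematics 163, Amer. Math. Soc., 2015.

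[12] E. Wirsing, Das asymptotische Verhalten von Summen über multiplikative Funktionen, II, *Acta Math. Acad. Sci. Hung.* **18** (1967), 411–467.
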